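\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\newcommand{\mmu}{\hat\mu_{\textsc{cl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[No-slip advancing fronts in all wetting regimes]{Advancing fronts for the no-slip thin-film equation with repulsive potentials: all wetting regimes and the precursor film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study advancing travelling waves of the no-slip thin-film equation with a potential $P$ which blows up at zero height. For every positive speed and every spreading coefficient, we prove that a linear-log front satisfying the contact-line condition exists if and only if $1/(H\sqrt{P(H)})$ is integrable at $H=0$. This front is unique, with no monotonicity assumed. The result extends a theorem of Durastanti and Giacomelli to complete and dry wetting and to potentials with attractive wells of any depth. When $P(H)\approx H^{1-m}$ near zero, $m>1$, we classify all advancing waves, prove the conjectured existence and uniqueness of the maximal film, and determine the thickness, length and shape of the precursor. We also obtain the small-speed asymptotics of the constant in the Cox--Voinov law.
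\end{abstract}

\maketitle

\section{Introduction and results}

We consider the travelling-wave equation
\begin{subequations}\label{pb}
\begin{equation}\label{TW}
H^2\left(H_{yy}-P'(H)\right)_y=-U,\qquad U>0.
\end{equation}
In lubrication theory \cite{ODB}, $H$ is the profile of a viscous film which advances with speed $U$ over a solid without slipping, and $P$ is an intermolecular potential. A {\it front} is a solution $H\in C^3(\R_+)\cap C^0([0,+\infty))$ with a contact line at the origin:
\begin{equation}\label{bc0}
H(0)=0,\qquad H>0\ \mbox{ in $\R_+=(0,+\infty)$}.
\end{equation}
For $P\equiv0$ there are no such fronts, which is one form of the no-slip paradox \cite{HS,DD}. Hervet and de Gennes \cite{HdG,dG} argued that a repulsive potential restores the motion of the contact line, and that on a dry, completely wettable solid the bulk is preceded by a thin {\it precursor film}.

\medskip

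The fronts which can be matched to a spreading droplet \cite{Voinov,Cox,ES} are the {\it linear-log} ones:
\begin{equation}\label{tanner}
\lim_{y\to+\infty}\frac{H_y^3(y)}{\ln y}=3U.
\end{equation}
To select one of them, Durastanti and Giacomelli \cite{DG2}, building on \cite{RE}, introduced the condition
\begin{equation}\label{clc}
\lim_{y\to0^+}\left(\tfrac12H_y^2-P(H)\right)=\Theta_0 .
\end{equation}
\end{subequations}
Here $\Theta_0=\mmu U-S$, where $\mmu\ge0$ measures friction at the contact line and $S$ is the spreading coefficient. Wetting is partial if $S<0$, complete if $S=0$, and dry if $S>0$. Writing $f\sim g$ for $f/g\to1$, the potentials in \cite{DG2} satisfy
\begin{equation}\label{power}
P(H)\sim P_0(H):=\tfrac{A}{m-1}H^{1-m}\quad\mbox{as $H\to0^+$},\qquad A>0,\ m>1.
\end{equation}
On formal and numerical grounds, that paper predicts a one-parameter family of linear-log fronts, a two-parameter family of fronts with quadratic growth and, for $m\ge2$, a unique {\it maximal film}, that is, a linear-log wave which vanishes only at $y=-\infty$.

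\medskip

The closest rigorous result is \cite[Theorem 1.1]{DG3}, by the same authors. Assuming \eqref{power} and decay of $P$, $P'$ and $P''$ at infinity, it gives exactly one solution of \eqref{pb} with $H_y>0$, provided that
\begin{equation}\label{old}
\Theta_0+\inf P>0.
\end{equation}
Since $\inf P\le0$, this excludes all $\Theta_0\le0$, and with them the regime in which a precursor is expected. That case is left open in \cite{DG3}. If $P$ has an attractive well, \eqref{old} also excludes part of the partial wetting range.

\medskip

Our main result removes \eqref{old} and the restriction to monotone fronts, and replaces \eqref{power} by a necessary and sufficient condition. Throughout the paper we assume that
\begin{equation}\label{hp}
P\in C^2(\R_+),\qquad P(0^+)=+\infty,\qquad P(H)=O(H^{1-p})\ \mbox{ as $H\to+\infty$, for some $p>1$}.
\end{equation}
This is implied by the hypotheses of \cite[Theorem 1.1]{DG3}.

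\begin{theorem}\label{T1}
Let $U>0$ and $\Theta_0\in\R$. Problem \eqref{pb} has a solution if and only if
\begin{equation}\label{int}
\int_0^1\frac{\dd H}{H\sqrt{\rho(H)}}<+\infty,\qquad\mbox{where }\ \rho:=1+\max\{P,0\}.
\end{equation}
In that case the solution is unique, $H_y>0$ in $\R_+$, and there is $B=B(\Theta_0)>0$ such that
\begin{equation}\label{qinfty}
\tfrac1{3U}H_y^3(y(H))=\ln H-\tfrac13\ln\ln H+\ln B+O\left(\tfrac{\ln\ln H}{\ln H}\right)\quad\mbox{as $H\to+\infty$}.
\end{equation}
The function $\Theta_0\mapsto\ln B$ is strictly increasing, convex and bounded from below. Hence $B$ is a homeomorphism of $\R$ onto $(B_M,+\infty)$ for some $B_M>0$. If \eqref{power} holds, then so does \eqref{int}, and
\begin{equation}\label{q0}
H(y)\sim\alpha y^{\frac2{m+1}},\quad H_y(y)\sim\tfrac{2\alpha}{m+1}y^{\frac{1-m}{m+1}}\quad\mbox{as $y\to0^+$},\qquad\alpha=\left(\tfrac{A(m+1)^2}{2(m-1)}\right)^{\frac1{m+1}}.
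\end{equation}
\end{theorem}

More generally, we call {\it wave} a positive solution $H\in C^3((y_0,+\infty))$ of \eqref{TW}, with $-\infty\le y_0<+\infty$, such that $H(y)\to0$ as $y\to y_0$. When $y_0$ is finite we normalize it to $0$. The rate of dissipation of a wave in the region $\{H<1\}$ is $D=\int_{\{H<1\}}U^2H^{-1}\dd y$ (cf.\ \cite{DG2}).

\begin{remark}\label{rk:D}
The proof shows that the fronts in Theorem \ref{T1} have $D<+\infty$, whereas every wave has $D=+\infty$ if \eqref{int} fails. Thus, within the class \eqref{hp}, condition \eqref{int} characterizes the potentials which remove the no-slip paradox for advancing waves. For instance, $P(H)\sim|\ln H|^\beta$ as $H\to0^+$ does so exactly when $\beta>2$. Under \eqref{power}, \eqref{q0} shows as in \cite{DG3} that the energy density $\frac12H_y^2+P(H)-S$ is integrable at the contact line exactly when $m<3$.
\end{remark}

Under \eqref{power} we can list all waves.

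\begin{theorem}\label{T2}
Let $U>0$ and assume \eqref{power}. Every wave satisfies $H_y>0$ and $H(+\infty)=+\infty$, and has limits
$$
\Theta_0=\lim_{y\to y_0}\left(\tfrac12H_y^2-P(H)\right),\qquad\kappa=\lim_{y\to+\infty}\left(H_{yy}-P'(H)\right).
$$
The map $H\mapsto(\Theta_0,\kappa)$ is a bijection from waves modulo translations onto $[-\infty,+\infty)\times[0,+\infty)$. Moreover:
\begin{itemize}
\item[(i)] If $\kappa>0$, then $H\sim\frac\kappa2y^2$ as $y\to+\infty$. If $\kappa=0$, then \eqref{tanner} and \eqref{qinfty} hold, with $B=B_M$ when $\Theta_0=-\infty$.
\item[(ii)] If $\Theta_0\in\R$, then $H$ is a front, $D<+\infty$, and \eqref{q0} holds.
\item[(iii)] If $\Theta_0=-\infty$, then $D=+\infty$, and $y_0=-\infty$ if and only if $m\ge2$. As $y\to y_0$,
\begin{equation}\label{tail}
H(y)\sim\left(\tfrac{(2-m)U}{mA}\,y\right)^{\frac1{2-m}}\quad\mbox{if $m\ne2$},\qquad\ln H(y)\sim\tfrac U{2A}\,y\quad\mbox{if $m=2$}.
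\end{equation}
\end{itemize}
\end{theorem}

We denote by $H_M$ the wave with $(\Theta_0,\kappa)=(-\infty,0)$. For $m\ge2$ it is the maximal film, so Theorem \ref{T2} yields, for $U>0$, all three kinds of waves predicted in \cite{DG2}. For $m<2$, $H_M$ meets the substrate with zero slope, in the way found formally by Bertozzi and Pugh \cite{BP}.

\medskip

The next result describes the precursor which forms as $\Theta_0\to-\infty$. For $\Theta_0<0$ let
\begin{equation}\label{scales}
e_*=\left(\frac{mA}{(m-1)|\Theta_0|}\right)^{\frac1{m-1}},\qquad\lambda=\frac{mA}U\,e_*^{2-m}.
\end{equation}

\begin{theorem}\label{T3}
Assume \eqref{power} and fix $U>0$ and $h>0$. Let $H$ solve \eqref{pb}, and let $y(h)$ be the point where $H=h$. As $\Theta_0\to-\infty$, the following hold.
\begin{itemize}
\item[(i)] Locally uniformly in $\{x>0:\ (m-2)x<1\}$,
$$
\frac{H(\lambda x)}{e_*}\to\begin{cases}(1+(2-m)x)^{\frac1{2-m}}&\mbox{if $m\ne2$},\\ \exp(x)&\mbox{if $m=2$}.\end{cases}
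$$
\item[(ii)] $y(h)\sim\frac\lambda{m-2}$ if $m>2$, \ $y(h)\sim\frac{2A}U\ln|\Theta_0|$ if $m=2$, \ and $y(h)\to H_M^{-1}(h)$ if $m<2$.
\item[(iii)] $H(y(h)+\cdot)\to H_M(H_M^{-1}(h)+\cdot)$ locally uniformly where the limit is positive.
\end{itemize}
\end{theorem}

\begin{remark}
The height $e_*$ solves $P_0(e_*)-e_*P_0'(e_*)=|\Theta_0|$. It is thus the thickness of the static ``pancake'' with potential $P_0$ and spreading coefficient $|\Theta_0|$ (see \cite{dG,DG1}). By (i), the front rises to this height over a distance $o(\lambda)$ and then follows the law $H^2P_0''(H)H_y=U$. For $m=3$ the length of the precursor is asymptotic to $\sqrt{6A|\Theta_0|}/U$. This is the truncated precursor described heuristically in \cite{HdG} and \cite[Section IV.C.3]{dG}.
\end{remark}

Finally, we fix the materials and let the speed tend to zero.

\begin{theorem}\label{T4}
Assume \eqref{int}, fix $\mmu\ge0$ and $S\in\R$, and let $B$ be the constant in \eqref{qinfty} for $\Theta_0=\mmu U-S$. As $U\to0^+$, the following hold.
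\begin{itemize}
\item[(i)] $3U\ln B\to\theta^3$, where $\theta=\sqrt{2\max\{-S,-\inf P\}}$.
\item[(ii)] If $S\ge0$, $P>0$, and $P(H)\sim\frac{A_\infty}{p-1}H^{1-p}$ as $H\to+\infty$ with $A_\infty>0$, then
$$
B\sim b\,\big(U^{2/3}/A_\infty\big)^{\frac1{p-1}}.
$$
Here $b$ is the value of $B(0)$ if $S=0$, and of $B_M$ if $S>0$, for unit speed and potential $\frac1{p-1}H^{1-p}$.
\end{itemize}
\end{theorem}

\begin{remark}
In terms of $y$, \eqref{qinfty} gives the Cox--Voinov law $H_y^3=3U\ln((3U)^{1/3}By)+o(1)$. Part (i) identifies the static angle contained in this law. It is the larger of Young's angle and the angle $\sqrt{-2\inf P}$ of pseudo-partial wetting \cite{BMQG}. For $p=3$, part (ii) says that the length $(3U)^{-1/3}B^{-1}$ scales like $U^{-2/3}$, as predicted in \cite{HdG} (see also \cite{ES}). The prefactor is the same for all $S>0$ and does not depend on $\mmu$ or on the short-range part of $P$. For slip models, linear-log fronts were constructed in \cite{CG}, their expansion at infinity is due to \cite{GGO}, and $B$ was shown in \cite{GW} to be a $C^1$ function of the microscopic angle.
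\end{remark}

As in \cite{DG3}, the proofs use $H$ as the independent variable and $w=\frac12H_y^2-P(H)$ as the unknown. This leads to
\begin{subequations}\label{red}
\begin{gather}
-w''=\frac U{H^2\sqrt{2(P+w)}},\qquad P+w>0\qquad\mbox{in $\R_+$},\label{eq}\\
w(0)=\Theta_0,\qquad w'(+\infty)=\kappa.\label{bc}
\end{gather}
\end{subequations}
In \cite{DG3}, assumption \eqref{old} keeps $P+w$ away from zero. We obtain positivity from concavity instead. Since $w$ is concave and $P$ is $C^2$, a nonnegative $P+w$ vanishes at least quadratically at any of its zeros. Then $(P+w)^{-1/2}$ is not locally integrable, whereas $w''$ must be. Concavity also explains the precursor: for very negative $\Theta_0$, $w$ is close to the least concave majorant of $-P_0$ which starts from $\Theta_0$. A separate Lyapunov argument shows that all waves are monotone, so that none is lost in passing to \eqref{red}.

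\medskip

Section \ref{s2} deals with \eqref{red}, and Sections \ref{s3}--\ref{s5} contain the proofs of the four theorems. We do not address receding fronts, nor the stability of the waves under the thin-film evolution.

\section{Well-posedness for \eqref{red}}\label{s2}

Solutions of \eqref{eq} are understood in $C^2(\R_+)$. A {\it supersolution} is defined in the same way, with $\ge$ in place of $=$. Any supersolution is strictly concave and bounded from below at infinity, hence increasing. In particular the limits $w(0):=w(0^+)\in[-\infty,+\infty)$ and $w'(+\infty)\in[0,+\infty)$ exist. For a solution of \eqref{red}, two integrations and Tonelli's theorem give the representation formula of \cite{DG3},
\begin{equation}\label{repr}
w(H)-\Theta_0=\kappa H+\int_0^{+\infty}\frac{U(\eta\wedge H)}{\eta^2\sqrt{2(P+w)(\eta)}}\dd\eta,\qquad\eta\wedge H:=\min\{\eta,H\},
\end{equation}
where both sides may be $+\infty$. We shall prove three results.

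\begin{theorem}\label{T-comp}
Let $w$ be a solution and $\bar w$ a supersolution of \eqref{eq}, with $w'(+\infty)\le\bar w'(+\infty)$. Then $(w-\bar w)_+$ is non-increasing. In particular, $w\le\bar w$ if $\bar w(0)$ is finite and $w(0)\le\bar w(0)$.
\end{theorem}

\begin{theorem}\label{T-ex}
Let $U>0$ and $\kappa\ge0$. For $\Theta_0\in\R$, problem \eqref{red} has a solution $w_{\Theta_0}$ if and only if \eqref{int} holds, and the solution is unique. Under \eqref{power} there is also exactly one solution $w_{-\infty}$ with $\Theta_0=-\infty$, and $w_{\Theta_0}$ decreases to $w_{-\infty}$, with convergence in $C^2_{loc}(\R_+)$, as $\Theta_0\to-\infty$.
\end{theorem}

\begin{theorem}\label{T-far}
Let $w$ solve \eqref{eq} with $w'(+\infty)=0$, and let $u=(2w_+)^{3/2}/(3U)$. Call $h>0$ \emph{admissible} if
$$
u(h)\ge1\qquad\mbox{and}\qquad|P(H)|\le\tfrac12w(h)(H/h)^{1-p}\quad\mbox{for all $H\ge h$}.
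$$
\begin{itemize}
\item[(i)] If $|P(H)|\le\Lambda H^{1-p}$ for $H\ge1$, there is an admissible $h$ depending only on $\Lambda$ and $U$.
\item[(ii)] There are $B>0$ and a constant $C_p$, depending only on $p$, such that for every admissible $h$
\begin{equation}\label{far}
\left|u(H)+\tfrac13\ln u(H)-\ln(BH)\right|\le\frac{C_p}{1+\ln(H/h)}\qquad\mbox{for all $H\ge h$}.
\end{equation}
\item[(iii)] Among all pairs $(P,w)$ as above with given $\Lambda$, $p$ and $U$, the constant $B$ has a positive lower bound, and it is continuous with respect to pointwise convergence of $w$.
\end{itemize}
\end{theorem}

Theorem \ref{T-comp} is a one-sided version of \cite[Theorem 2.1]{DG3}. The expansion in Theorem \ref{T-far} goes back to \cite[Section 4]{GGO}. We give a direct proof because we need the uniformity in \eqref{far}.

\begin{proof}[Proof of Theorem \ref{T-comp}]
Let $z=w-\bar w$. The right-hand side of \eqref{eq} is non-increasing in $w$, so $z''\ge0$ wherever $z>0$. Suppose that $z(H_1)>0$ and $z'(H_1)>0$. Then $z'\ge z'(H_1)$ to the right of $H_1$ as long as $z$ stays positive, hence in all of $[H_1,+\infty)$. This contradicts $z'(+\infty)\le0$. Therefore $z'\le0$ in $\{z>0\}$.
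\end{proof}

The following compactness lemma takes the place of \eqref{old}.

\begin{lemma}\label{L-cpt}
Let $P_n$ and $\sigma_n\ge0$ be continuous in $\R_+$, with $P_n\to P$ and $\sigma_n\to0$ locally uniformly. Let $w_n\in C^2(\R_+)$ be locally uniformly bounded and satisfy
$$
\psi_n:=\max\{P_n+w_n,\sigma_n\}>0,\qquad-w_n''=\frac U{H^2\sqrt{2\psi_n}}\qquad\mbox{in $\R_+$}.
$$
Then a subsequence converges in $C^2_{loc}(\R_+)$ to a solution of \eqref{eq}.
\end{lemma}

\begin{proof}
The $w_n$ are concave and locally uniformly bounded, so the $w_n'$ are locally uniformly bounded too. A subsequence thus converges locally uniformly to a concave function $w$. Let $\psi=P+w$. For $0<a<b$, the integrals $\int_a^b|w_n''|=w_n'(a)-w_n'(b)$ are bounded. Since $\psi_n\to\psi_+$, Fatou's lemma gives
\begin{equation}\label{fatou}
(\psi_+)^{-1/2}\in L^1_{loc}(\R_+),
\end{equation}
with the convention $0^{-1/2}=+\infty$. Hence $\psi>0$ almost everywhere, and $\psi\ge0$ everywhere.

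Suppose that $\psi(h)=0$ for some $h>0$, and let $g$ be the slope of a supporting line of $w$ at $h$. Since $P\in C^2$, for $H$ near $h$ we have
$$
0\le\psi(H)\le(P'(h)+g)(H-h)+C(H-h)^2.
$$
This holds on both sides of $h$, so $P'(h)+g=0$. Then $\psi\le C(H-h)^2$, contradicting \eqref{fatou}. Thus $\psi>0$ in $\R_+$, and $w_n''$ converges locally uniformly to $-UH^{-2}(2\psi)^{-1/2}$.
\end{proof}

When \eqref{int} holds, our barriers are built from
\begin{equation}\label{Omega}
\Omega(H):=\int_0^{+\infty}\frac{\eta\wedge H}{\eta^2\sqrt{\rho(\eta)}}\dd\eta.
\end{equation}
This function is continuous and increasing in $[0,+\infty)$, with $\Omega(0)=\Omega'(+\infty)=0$ and $-\Omega''=H^{-2}\rho^{-1/2}$. Consequently, for any concave $\phi\in C^2(\R_+)$ and any $c>0$,
\begin{equation}\label{barrier}
P+\phi\ge c\rho\ \mbox{ in $\R_+$}\quad\Longrightarrow\quad\phi+\tfrac U{\sqrt{2c}}\,\Omega\ \mbox{ is a supersolution of \eqref{eq}}.
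\end{equation}

\begin{proof}[Proof of Theorem \ref{T-ex}]
In the first three steps $\Theta_0$ is finite.

\smallskip

{\underline{Step 1: uniqueness and necessity}}. Uniqueness follows from Theorem \ref{T-comp}. If a solution exists, the integral in \eqref{repr} is finite and $P+w\le C\rho$ in $(0,1)$. Hence \eqref{int} holds. From now on we assume \eqref{int}.

\medskip

{\underline{Step 2: a truncated problem}}. For $\eps\in(0,1)$ let
$$
f_\eps(H,t)=\frac U{H^2\sqrt{2\max\{P(H)+t,\eps\rho(H)\}}},\qquad(Tw)(H)=\Theta_0+\kappa H+\int_0^{+\infty}(\eta\wedge H)f_\eps(\eta,w(\eta))\dd\eta.
$$
Let $\mathcal K$ be the set of those $w\in C([0,+\infty))$ such that $w(0)=\Theta_0$ and
$$
0\le w(H)-w(h)-\kappa(H-h)\le\tfrac U{\sqrt{2\eps}}\left(\Omega(H)-\Omega(h)\right)\qquad\mbox{for $0\le h\le H$}.
$$
This set is nonempty and convex, and it is compact for locally uniform convergence by the Arzel\`a--Ascoli theorem. Since $0<f_\eps\le U(2\eps\rho)^{-1/2}H^{-2}$, the map $T$ sends $\mathcal K$ into itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $w_\eps$. It belongs to $C^2(\R_+)$ and satisfies $-w_\eps''=f_\eps(H,w_\eps)$ and \eqref{bc}.

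\medskip

{\underline{Step 3: removing the truncation}}. Let $K=\max\{\Theta_0,1-\inf P\}$, so that $P+K\ge\rho$. By \eqref{barrier} with $c=\frac12$, the function $K+\kappa H+U\Omega$ is a supersolution of \eqref{eq}, hence of the truncated equation. The proof of Theorem \ref{T-comp} applies to the latter, because $f_\eps$ is non-increasing in $t$. Therefore
\begin{equation}\label{b1}
\Theta_0+\kappa H\le w_\eps(H)\le K+\kappa H+U\Omega(H)\qquad\mbox{for $H>0$}.
\end{equation}
Next, let $h>0$ be such that $P+\Theta_0\ge\rho/2$ in $(0,h]$. Splitting the integral in $Tw_\eps$ at $h$, we get
\begin{equation}\label{b2}
0\le w_\eps(H)-\Theta_0\le U\Omega(H)+Hw_\eps'(h)\qquad\mbox{for $0<H\le h$}.
\end{equation}
By \eqref{b1} and Lemma \ref{L-cpt}, along a sequence $\eps\to0$ the $w_\eps$ converge in $C^2_{loc}$ to a solution $w$ of \eqref{eq}, which also satisfies \eqref{b1} and \eqref{b2}. Since $\Omega(H)=o(H)$ at infinity, \eqref{b1} gives $w'(+\infty)=\kappa$. From \eqref{b2} we get $w(0)=\Theta_0$.

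\medskip

{\underline{Step 4: the case $\Theta_0=-\infty$}}. Assume \eqref{power}. By Theorem \ref{T-comp}, $w_{\Theta_0}$ is non-decreasing in $\Theta_0$, and it lies above $-P$. By Lemma \ref{L-cpt}, it converges in $C^2_{loc}$ to a solution $w$ of \eqref{eq} as $\Theta_0\to-\infty$. We have $w'\ge\kappa$ and $w\le w_{\Theta_0}$ for all $\Theta_0\in\R$. Hence $w'(+\infty)=\kappa$ and $w(0)=-\infty$.

Let $w^{(1)},w^{(2)}$ be two solutions with these data, and suppose that $c:=w^{(1)}(h)-w^{(2)}(h)>0$ for some $h$. By Theorem \ref{T-comp},
$$
P+w^{(1)}>w^{(1)}-w^{(2)}\ge c\qquad\mbox{in $(0,h]$}.
$$
Then \eqref{eq} gives $(w^{(1)})''=O(H^{-2})$, so that $w^{(1)}=O(|\ln H|)$ as $H\to0$. In view of \eqref{power}, $P+w^{(1)}\sim P_0$. The integral in \eqref{repr} is therefore finite, contradicting $w^{(1)}(0)=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-far}]
$\ $\smallskip

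{\underline{Proof of (i)}}. Recall that $w$ increases, and note that $w(1)>-\Lambda$. For $1\le\eta\le H/2$, integrating \eqref{eq} over $(\eta,2\eta)$ gives
$$
w'(\eta)\ge\frac U{2\eta\sqrt{2(\Lambda+w(H))}}.
$$
Integrating over $(1,H/2)$, we find $(2(\Lambda+w(H)))^{3/2}\ge U\ln(H/2)$. Hence $w(h)\ge\max\{2\Lambda,\frac12(3U)^{2/3}\}$ for some $h\ge2$ depending only on $\Lambda$ and $U$. This $h$ is admissible.

\medskip

{\underline{Proof of (ii)}}. Let $h$ be admissible. We regard all quantities as functions of $s=\ln(H/h)\ge0$, and we set
$$
E(s)=e^{-(p-1)s},\qquad r=(1+P/w)^{-1/2}-1.
$$
Since $|P/w|\le E/2$, we have $\sqrt{2/3}\le1+r\le\sqrt2$ and $|r|\le E$. Now $\dot u:=\dd u/\dd s=U^{-1}\sqrt{2w}\,Hw'$, and $w'(H)=-\int_H^{+\infty}w''(\eta)\dd\eta$. Substituting $\eta=He^t$ and using \eqref{eq}, we obtain
\begin{equation}\label{udot}
\dot u(s)=\int_0^{+\infty}e^{-t}\,\frac{1+r(s+t)}{(1+x)^{1/3}}\dd t,\qquad x=x(s,t):=\frac{u(s+t)-u(s)}{u(s)}\ge0.
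\end{equation}
Thus $\dot u\le2$, and so $x\le2t/u(s)\le2t$. By Jensen's inequality, $\dot u\ge\sqrt{2/3}\cdot3^{-1/3}>\frac12$, whence $u(s)\ge1+s/2$.

In the rest of this step the implied constants depend at most on $p$. Using $(1+x)^{-1/3}=1+O(x)$ in \eqref{udot} gives $\dot u=1+O(u^{-1}+E)$. As $u^{-1}+E$ decreases, it follows that
$$
x=\frac t{u(s)}\left(1+O\big(u(s)^{-1}+E(s)\big)\right)\qquad\mbox{for all $s,t\ge0$}.
$$
Using now $(1+x)^{-1/3}=1-\frac x3+O(x^2)$ in \eqref{udot}, we get $\dot u=1-\frac1{3u}+O(u^{-2}+E)$. Therefore
$$
\frac{\dd}{\dd s}\left(u+\tfrac13\ln u-\ln H\right)=O(u^{-2}+E)=O\big((1+s)^{-2}\big).
$$
So $u+\frac13\ln u-\ln H$ has a finite limit, which does not depend on $h$ and which we call $\ln B$. Integration over $(s,+\infty)$ gives \eqref{far}.

\medskip

{\underline{Proof of (iii)}}. Take the common $h$ provided by (i). At $H=h$, \eqref{far} gives $\ln(Bh)\ge-C_p$. If $w_n\to w$ pointwise, then \eqref{far} gives $\limsup_n|\ln B_n-\ln B|\le2C_p/(1+\ln(H/h))$ for every $H\ge h$. Hence $B_n\to B$.
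\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

We first show that $H$ can always be used as the independent variable.

\begin{lemma}\label{L-mon}
Every wave satisfies $H_y>0$ in $(y_0,+\infty)$ and $H(+\infty)=+\infty$.
\end{lemma}

\begin{proof}
Let $q=H_{yy}-P'(H)$, so that $q_y=-U/H^2$. Let $y_1$ be a critical point of $H$, and let $h=H(y_1)$. The function
$$
G=\tfrac12H_y^2-P(H)-(H-h)q\qquad\mbox{satisfies}\qquad G_y=\frac{U(H-h)}{H^2}.
$$
Suppose that $H_{yy}(y_1)\ge0$. Since $H_{yyy}(y_1)=-U/h^2<0$, Taylor's formula shows that $H>h$ immediately to the left of $y_1$. As $H\to0$ at $y_0$, there is $y_2\in(y_0,y_1)$ with $H(y_2)=h$ and $H>h$ in $(y_2,y_1)$. Then
$$
0<G(y_1)-G(y_2)=-\tfrac12H_y^2(y_2),
$$
which is absurd. Hence every critical point is a nondegenerate maximum. There is at most one, since two would enclose a minimum. In particular $H$ is eventually strictly monotone and has a limit $h_\infty\in[0,+\infty]$.

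Suppose that $h_\infty$ is finite. Then $q\to-\infty$ as $y\to+\infty$. If $h_\infty>0$, this gives $H_{yy}\to-\infty$, contradicting $H>0$. If $h_\infty=0$, then $H_y<0$ and $(\frac12H_y^2-P(H))_y=qH_y>0$ for large $y$. Since $P(H)\to+\infty$, we get $H_y\to-\infty$, again contradicting $H>0$. Thus $h_\infty=+\infty$. This rules out a critical point, after which $H$ would decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
$\ $\smallskip

{\underline{Reduction to \eqref{red}}}. By Lemma \ref{L-mon}, a wave has an inverse $y(H)$ defined in $\R_+$. The function $w(H)=\frac12H_y^2(y(H))-P(H)$ satisfies $w'=q$ and $w''=q_y/H_y$, so it solves \eqref{eq}. Conversely, given a solution $w$ of \eqref{eq}, define $y(H)$ up to a constant by
\begin{equation}\label{def-y}
y'(H)=\frac1{\sqrt{2(P+w)}}=-\frac{H^2w''}U.
\end{equation}
Since $P+w=O(H)$ at infinity, $y(+\infty)=+\infty$, and the inverse of $y$ is a wave. Thus waves modulo translations correspond bijectively to solutions of \eqref{eq}.

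If $w(0)$ is finite, then $P+w\to+\infty$ as $H\to0$, so $y(0^+)$ is finite and the wave is a front. Moreover, $D=U^2\int_0^1H^{-1}(2(P+w))^{-1/2}\dd H$, so \eqref{repr} gives
\begin{equation}\label{diss}
D<+\infty\iff w(0)>-\infty.
\end{equation}
Together with Theorem \ref{T-ex}, this proves the assertions on $D$ in Remark \ref{rk:D}.

\medskip

{\underline{Existence, uniqueness and asymptotics}}. Let $\kappa=w'(+\infty)$. If $\kappa>0$, then $P+w\sim\kappa H$ at infinity. Hence $H\sim\frac\kappa2y^2$ and $H_y\sim\kappa y$, and \eqref{tanner} fails. If $\kappa=0$, then \eqref{far} gives $u=\ln H+O(\ln\ln H)$, so that $\ln u=\ln\ln H+O(\frac{\ln\ln H}{\ln H})$. We insert this into \eqref{far} and use
$$
\tfrac1{3U}H_y^3=u\,(1+P/w)^{3/2}=u+O(H^{1-p}\ln H)
$$
to obtain \eqref{qinfty}. Then \eqref{def-y} yields $y\sim H(3U\ln H)^{-1/3}$, and \eqref{tanner} follows.

Solutions of \eqref{pb} therefore correspond exactly to solutions of \eqref{red} with $\kappa=0$, and Theorem \ref{T-ex} gives the existence criterion and uniqueness. Under \eqref{power}, if $w(0)$ is finite then $H_y\sim\sqrt{2P_0(H)}$ as $H\to0$, whatever $\kappa$ is. An integration gives \eqref{q0}.

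\medskip

{\underline{Dependence on $\Theta_0$}}. Let $\kappa=0$. The lower bound on $B$ is in Theorem \ref{T-far}(iii). Let $\Theta_1,\Theta_2\in\R$, and let $u_1,u_2$ correspond to $w_{\Theta_1},w_{\Theta_2}$. By \eqref{far}, $u_1-u_2\to\ln B(\Theta_1)-\ln B(\Theta_2)$ as $H\to+\infty$. Since $\dd u/\dd w=\sqrt{2w}/U$ and $\sqrt{2w_{\Theta_i}}\sim(3U\ln H)^{1/3}$, the mean value theorem gives
\begin{equation}\label{dB}
\ln B(\Theta_1)-\ln B(\Theta_2)=\lim_{H\to+\infty}\tfrac1U(3U\ln H)^{1/3}\big(w_{\Theta_1}(H)-w_{\Theta_2}(H)\big).
\end{equation}
Because $t\mapsto t^{-1/2}$ is convex, a convex combination of solutions of \eqref{eq} is a supersolution. By Theorem \ref{T-comp}, $\Theta_0\mapsto w_{\Theta_0}(H)$ is then convex for each $H$. Hence $\ln B$ is convex, by \eqref{dB}.

It remains to prove strict monotonicity. Let $\Theta_1>\Theta_2$ and $z=w_{\Theta_1}-w_{\Theta_2}$. By Theorem \ref{T-comp}, $z$ is nonnegative and non-increasing. It is in fact positive. Otherwise it would vanish on a half-line, hence everywhere by uniqueness for the Cauchy problem for \eqref{eq}. With $v_i=\sqrt{2(P+w_{\Theta_i})}$ and $s=\ln H$, \eqref{eq} and \eqref{qinfty} give
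$$
H^2z''=kz,\qquad k=\frac{2U}{v_1v_2(v_1+v_2)}=\frac1{3s}+O\left(\frac{\ln s}{s^2}\right)\le\frac1{3s}+s^{-3/2}\qquad\mbox{for large $s$}.
$$
Both $z$ and the last expression are non-increasing. For large $s$ we thus have
$$
-Hz'(H)=H\int_H^{+\infty}\frac{kz}{\eta^2}\dd\eta\le\left(\frac1{3s}+s^{-3/2}\right)z(H),
$$
that is, $\frac{\dd}{\dd s}\ln(s^{1/3}z)\ge-s^{-3/2}$. The right-hand side is integrable at infinity, so $s^{1/3}z$ stays away from zero and the limit in \eqref{dB} is positive.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s4}

In this section we assume \eqref{power}. For $\Theta_0\in(-\infty,0)$ and $e_*$ as in \eqref{scales}, let
$$
\gamma_{\Theta_0}(H)=\begin{cases}\Theta_0+Ae_*^{-m}H&\mbox{if $0\le H\le e_*$},\\ -P_0(H)&\mbox{if $H\ge e_*$},\end{cases}
$$
and let $\gamma_{-\infty}=-P_0$. The linear piece is tangent to $-P_0$ at $e_*$. Hence $\gamma_{\Theta_0}$ is $C^1$, concave and increasing, and $-P_0\le\gamma_{\Theta_0}<0$.

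\begin{lemma}\label{L-env}
Fix $U>0$, $\kappa\ge0$ and $h>0$. For every $\delta\in(0,1)$ there is $C_\delta$ such that
$$
|w_{\Theta_0}-\gamma_{\Theta_0}|\le\delta|\gamma_{\Theta_0}|+C_\delta\quad\mbox{in $(0,h]$},\qquad\mbox{for all $\Theta_0\in[-\infty,0)$}.
$$
\end{lemma}

\begin{proof}
By Theorem \ref{T-ex} it suffices to consider finite $\Theta_0$. We drop the subscript. By \eqref{power} and \eqref{hp}, there is $K=K_\delta>0$ such that
$$
(1-\delta)P_0+\tfrac\delta2\rho-K\le P\le(1+\delta)P_0+K\qquad\mbox{in $\R_+$}.
$$
The inequality $w\ge(1+\delta)\gamma-K$ holds in $[e_*,+\infty)$ because $w>-P$, and at $H=0$ because $\Theta_0<0$. It extends to $[0,e_*]$, where $w$ is concave and $\gamma$ is affine.

For the upper bound, let $\ell$ be any tangent line of $\gamma$, and let $\phi=(1-\delta)\ell+K+\kappa H$. Since $\ell\ge\gamma\ge-P_0$ and $\ell'>0$, we have $P+\phi\ge\frac\delta2\rho$, $\phi(0)\ge\Theta_0$ and $\phi'\ge\kappa$. By \eqref{barrier} and Theorem \ref{T-comp}, $w\le\phi+U\delta^{-1/2}\Omega$. Taking the infimum over $\ell$ gives
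$$
w\le(1-\delta)\gamma+K+\kappa h+U\delta^{-1/2}\Omega(h)\qquad\mbox{in $(0,h]$},
$$
which completes the proof.
\end{proof}

To return to the variable $y$, we integrate \eqref{def-y} by parts twice:
\begin{equation}\label{parts}
U\big(y(H_2)-y(H_1)\big)=\Big[2Hw-H^2w'\Big]_{H_1}^{H_2}-2\int_{H_1}^{H_2}w\,\dd H.
\end{equation}
We shall also use a standard fact: if concave differentiable functions converge pointwise on an open interval to a differentiable function, then their derivatives converge too.

\begin{proof}[Proof of Theorem \ref{T2}]
The bijection follows from Lemma \ref{L-mon}, the reduction in Section \ref{s3} and Theorem \ref{T-ex}. Since $w_{\Theta_0}\to w_{-\infty}$, Theorem \ref{T-far}(iii) shows that $B=B_M$ for $(\Theta_0,\kappa)=(-\infty,0)$. The remaining assertions in (i) and (ii) were proved in Section \ref{s3}, and $D=+\infty$ in (iii) follows from \eqref{diss}.

Let $w=w_{-\infty}$. By Lemma \ref{L-env}, $w\sim-P_0$ as $H\to0$. Hence the concave functions $\xi\mapsto H^{m-1}w(H\xi)$ converge to $-P_0$, and their derivatives at $\xi=1$ give $w'(H)\sim AH^{-m}$. Therefore
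$$
2Hw-H^2w'\sim-\tfrac{m+1}{m-1}AH^{2-m}\qquad\mbox{as $H\to0$}.
$$
By \eqref{parts}, $y(0^+)$ is finite if and only if $m<2$. We use \eqref{parts} on $(0,H)$ if $m<2$, and on $(H,1)$ if $m\ge2$. As $H\to0$, this gives
$$
Uy(H)\sim\left(\tfrac2{(m-1)(2-m)}-\tfrac{m+1}{m-1}\right)AH^{2-m}=\tfrac{mA}{2-m}H^{2-m}\quad\mbox{if $m\ne2$},
$$
and $Uy(H)\sim2A\ln H$ if $m=2$. This is \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $w=w_{\Theta_0}$ with $\kappa=0$. By concavity, $0\le Hw'(H)\le w(H)-\Theta_0$, so the boundary term in \eqref{parts} vanishes at $0$. Thus
\begin{equation}\label{parts0}
Uy(H)=2Hw(H)-H^2w'(H)-2\int_0^Hw\,\dd\eta.
\end{equation}

{\underline{Proof of (i)}}. Let $\hat w(\xi)=A^{-1}e_*^{m-1}w(e_*\xi)$. The same scaling turns $\gamma_{\Theta_0}$ into the fixed function $\hat\gamma$, equal to $\xi-\frac m{m-1}$ for $\xi\le1$ and to $-\frac{\xi^{1-m}}{m-1}$ for $\xi\ge1$. Since $e_*\to0$, Lemma \ref{L-env} shows that $\hat w\to\hat\gamma$ uniformly on bounded subsets of $\R_+$. Hence also $\hat w'\to\hat\gamma'$ in $\R_+$. By \eqref{parts0},
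$$
\frac{y(e_*\xi)}\lambda\to\frac1m\left(2\xi\hat\gamma-\xi^2\hat\gamma'-2\int_0^\xi\hat\gamma\,\dd\eta\right)=-\frac1m\int_0^\xi\eta^2\hat\gamma''\dd\eta=\int_1^{\max\{\xi,1\}}\eta^{1-m}\dd\eta.
$$
The functions on the left are increasing, and the limit is continuous and strictly increasing for $\xi>1$. So the inverse functions converge locally uniformly on the image of $(1,+\infty)$, which is (i).

\medskip

{\underline{Proof of (ii) and (iii)}}. By Theorem \ref{T-ex} and \eqref{def-y}, $y'$ increases to $(H_M^{-1})'$, locally uniformly in $\R_+$. This gives (iii). By monotone convergence it also gives (ii) for $m<2$. Let now $m\ge2$. Then
$$
\int_0^h|\gamma_{\Theta_0}|\,\dd H=\frac{(m+1)A}{2(m-1)}e_*^{2-m}+\int_{e_*}^hP_0\,\dd H\sim\begin{cases}\frac{mA}{2(m-2)}e_*^{2-m}&\mbox{if $m>2$},\\ A\ln|\Theta_0|&\mbox{if $m=2$},\end{cases}
$$
which diverges, whereas $w(h)$ and $w'(h)$ remain bounded. By \eqref{parts0} and Lemma \ref{L-env}, $Uy(h)\sim2\int_0^h|\gamma_{\Theta_0}|\,\dd H$, and (ii) follows.
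\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s5}

Let $w$ solve \eqref{red} with $\kappa=0$ and $\Theta_0=\mmu U-S$. Let $\omega=\max\{-S,-\inf P\}=\frac12\theta^2$.

\begin{proof}[Proof of Theorem \ref{T4}]
$\ $\smallskip

{\underline{Step 1: proof of (i) for $\omega>0$}}. Since $w$ increases and $w>-P$, we have $w(h)\ge\max\{-S,-\inf_{(0,h]}P\}$ for all $h>0$. If $\inf P$ is negative, it is attained. We may therefore fix a large $h$, independent of $U$, such that
$$
w(h)\ge\omega\qquad\mbox{and}\qquad|P(H)|\le\tfrac\omega2(H/h)^{1-p}\quad\mbox{for $H\ge h$}.
$$
For $\delta\in(0,1)$ we have $P+\omega+\delta\ge\max\{\delta,P\}\ge\frac\delta2\rho$, and $\Theta_0\le\omega+\delta$ for small $U$. By \eqref{barrier} and Theorem \ref{T-comp}, $w\le\omega+\delta+U\delta^{-1/2}\Omega$ for such $U$. Hence $w(h)\to\omega$ as $U\to0$. Moreover $h$ is admissible for small $U$, and \eqref{far} at $H=h$ gives
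$$
3U\ln B=(2w(h))^{3/2}+O(U|\ln U|)\to\theta^3.
$$

{\underline{Step 2: proof of (i) for $\omega=0$}}. Here $S\ge0$ and $\inf P=0$. Replacing $S$ by $-\delta<0$ increases $B$, so Step 1 gives $\limsup3U\ln B\le(2\delta)^{3/2}$ for every $\delta>0$. For the lower bound we rescale. Let $A_\infty$ be as in (ii) if the assumptions of (ii) hold, and $A_\infty=1$ otherwise. Set
$$
R=\big(A_\infty U^{-2/3}\big)^{\frac1{p-1}},\qquad\tilde w(\xi)=U^{-2/3}w(R\xi),\qquad\tilde P(\xi)=U^{-2/3}P(R\xi).
$$
Then $\tilde w$ solves \eqref{eq} with unit speed and potential $\tilde P$, and its constant in \eqref{far} is $\tilde B=RB$. For small $U$ we have $|\tilde P(\xi)|\le\Lambda\xi^{1-p}$ in $[1,+\infty)$, with $\Lambda$ independent of $U$. By Theorem \ref{T-far}(iii), $RB\ge c>0$. Hence $\liminf U\ln B\ge0$.

\medskip

{\underline{Step 3: proof of (ii)}}. Now $\tilde P\to P_\infty(\xi):=\frac1{p-1}\xi^{1-p}$ locally uniformly in $\R_+$. For $\vartheta\in[-\infty,+\infty)$, let $W_\vartheta$ be the unique solution of \eqref{red} with unit speed, potential $P_\infty$ and data $(\vartheta,0)$, given by Theorem \ref{T-ex}. We claim the following. If $V=V_U$ solves \eqref{eq} with unit speed and potential $\tilde P$, with $V'(+\infty)=0$, and if $V(0)\in\R$ tends to $\vartheta$ as $U\to0$, then $V\to W_\vartheta$ locally uniformly.

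The claim implies (ii). Indeed, $\tilde w(0)=\mmu U^{1/3}-SU^{-2/3}$ tends to $0$ if $S=0$ and to $-\infty$ if $S>0$. Theorem \ref{T-far}(iii) and Theorem \ref{T2}(i) then give $RB\to b$.

To prove the claim, note that the assumptions of (ii) give $P\ge c\rho$ in $(0,1]$ and $P\ge c(1+H)^{1-p}$ in $\R_+$, for some $c>0$. Let $\tilde\Omega$ be the function \eqref{Omega} associated with $\tilde P$. Splitting the integral at an arbitrary $a>0$ and using \eqref{int}, we obtain
\begin{equation}\label{Om}
\tilde\Omega(\xi)\le U^{1/3}\int_0^{Ra}\frac{\dd H}{H\sqrt{P(H)}}+\frac\xi a\le C\left(U^{1/3}+a^{\frac{p-1}2}\right)+\frac\xi a,
\end{equation}
with $C$ independent of $U$, $a$ and $\xi$.

Suppose first that $\vartheta$ is finite. By \eqref{b1}, $V(0)\le V\le\max\{V(0),1\}+\tilde\Omega$. By \eqref{Om} and Lemma \ref{L-cpt}, every sequence $U\to0$ has a subsequence along which $V$ converges in $C^2_{loc}$ to a solution $W$ of \eqref{eq} with potential $P_\infty$. Since $a$ in \eqref{Om} may be arbitrarily large, $W'(+\infty)=0$. Next, $\tilde P(\xi)\ge cA_\infty^{-1}(\xi+R^{-1})^{1-p}$. Hence there is $h>0$ such that $\tilde P+V(0)\ge\frac12(1+\tilde P)$ in $(0,h]$ for all small $U$. Passing to the limit in \eqref{b2} with the help of \eqref{Om}, we get
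$$
0\le W(\xi)-\vartheta\le Ca^{\frac{p-1}2}+\frac\xi a+\xi W'(h)\qquad\mbox{for $0<\xi\le h$}.
$$
Letting $\xi\to0$ and then $a\to0$ gives $W(0)=\vartheta$. Thus $W=W_\vartheta$.

Suppose finally that $\vartheta=-\infty$, and fix any $\vartheta'\in\R$. For small $U$, Theorem \ref{T-comp} shows that $V$ lies between $-\tilde P$ and the solution with potential $\tilde P$ and data $(\vartheta',0)$. The latter converges to $W_{\vartheta'}$ by the previous case. So Lemma \ref{L-cpt} applies, and every subsequential limit $W$ satisfies $W\le W_{\vartheta'}$ for all $\vartheta'\in\R$. Hence $W(0)=-\infty$ and $W'(+\infty)=0$. By the uniqueness in Theorem \ref{T-ex}, $W=W_{-\infty}$.
\end{proof}

\end{document}
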